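\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Hamiltonian Shifts and Poisson Equivalence\\ Near a Symplectic Leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Vorobjev's criterion for the neighborhood
equivalence of two coupling tensors with a common symplectic leaf. The $1$-form
relating their geometric data is a finite sum of terms $f\,dh$, and each term
is realized by moving every point $e$ along the Hamiltonian flow of $h$ for the
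time $f(e)$. The verification consists of the chain rule and a rank-one
computation in a single tangent space. We use neither the homotopy method, nor
Dirac structures, nor the integrability conditions for geometric data. As in
the original theorem, the leaf may be singular and noncompact.
\medskip

\textit{MSC classification}: 53D17, 53C05, 37C10.
\end{abstract}

\section{Introduction}

Coupling tensors were introduced by Vorobjev \cite{Vo1} as a Poisson
counterpart of Sternberg's coupling forms \cite{St}. A coupling tensor on a
fiber bundle $E\to B$ is assembled from geometric data $(\Gamma,\V,\F)$: a
connection, a vertical bivector field, and a $2$-form on $B$ with coefficients
in $C^\infty(E)$. Every Poisson structure takes this form in a tubular
neighborhood of a closed symplectic leaf. The main result of \cite{Vo1},
Theorem~3.1 there, says that two coupling tensors inducing the same symplectic
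form on a common leaf are isomorphic near the leaf whenever their data are
related by a fiber preserving diffeomorphism and a $1$-form $\phi$. Vorobjev
derives from it a relative Darboux theorem and the fact that the linearized
Poisson structure of a leaf is well defined.

All the proofs known to us follow the homotopy method of Moser \cite{Mos} and
Weinstein \cite{We}. In \cite{Vo1}, and in the more general treatment
\cite{Vo2}, the Jacobi identity is rewritten as four equations for the data,
and a homological equation for a path of coupling tensors is solved by Schouten
calculus. The shortest known route passes through Dirac geometry. One shows
that changing the data by $\phi$ amounts to a gauge transformation, in the
sense of \v{S}evera and Weinstein \cite{SW}, by the $2$-form $d\phi$; see
\cite[Section~6]{VV}, and \cite[Section~1.4]{CM} for the linear model. One then
applies the Poisson version of Moser's lemma \cite{AM,Me}, \cite[Section~4]{VV}.
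This lemma in turn has three parts. Gauge transformations by closed forms
preserve the Jacobi identity, which gives a path of Poisson tensors; a suitable
time-dependent vector field solves the homological equation for this path; and
its flow exists up to time one near the leaf.

Here we write the diffeomorphism down directly. The model is the shear
$(p,q)\mapsto(p,q+f(p,q))$ of the plane, which pulls $dp\wedge dq$ back to
$dp\wedge dq-df\wedge dp$. It moves each point along the Hamiltonian flow of
$p$ for the time $f$. Such a \textit{shift} makes sense on any Poisson manifold
and for any Hamiltonian $h$. Its differential is a Poisson map composed with a
rank-one perturbation of the identity, so its effect on a coupling tensor can
be read off in one tangent space. If $h$ is a function on the base, the effect
is exactly the change of the data by $\phi=f\,dh$. Every $\phi$ is a finite sum
of such terms, and the theorem follows by composing shifts.

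Thus one pointwise computation replaces both the translation into gauge
transformations and Moser's lemma. No Jacobi identity has to be checked, since
each intermediate tensor is by construction a pull back of the original one.
Apart from calculus on manifolds, we use two textbook facts: Hamiltonian flows
preserve the Poisson tensor, and every manifold admits an immersion into some
$\mathbb{R}^N$ \cite{Wh}.

The ingredients have a history. Shifts along the orbits of a flow were studied
by Maksymenko \cite{Ma1}, who found when they are diffeomorphisms, and who
computed in \cite{Ma2} how a Hamiltonian shift acts on the area form of a
surface. Proposition~\ref{prop:shift} below is a version of these observations
near a symplectic leaf. Splitting a discrepancy into finitely many elementary
terms and removing them one at a time is the strategy of Nash \cite{Na} for
metrics, and of the first of the two proofs in \cite{Mos} for volume forms. Our
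contribution is Lemma~\ref{lem:main} and the resulting proof of Vorobjev's
theorem, which we have not seen elsewhere.

Section~2 recalls coupling tensors and the action of $1$-forms on their data.
Section~3 introduces shifts and contains the statement and proof of the
criterion, Theorem~\ref{thm:main}. The linear algebra behind
Lemma~\ref{lem:main} is carried out in Appendix~A.

\section{Coupling tensors}

Manifolds are smooth, Hausdorff and second countable. As in \cite{Vo1}, a fiber
bundle $\pi:E\to B$ is any surjective submersion, and
$\operatorname{Vert}=\ker d\pi$. Functions on $B$ are identified with their
pull backs to $E$. For a bivector $Q$ we write $Q^{\#}\alpha=Q(\alpha,\cdot)$,
so that $(p\wedge q)^{\#}\alpha=\alpha(p)q-\alpha(q)p$. The map induced on
bivectors by a linear map $T$ is denoted by $T_*$, and $y\otimes\lambda$ is the
linear map $w\mapsto\lambda(w)y$.

\subsection{Geometric data}

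An element of $\Omega^k(B)\otimes C^\infty(E)$ is a family of $k$-forms on the
spaces $T_{\pi(e)}B$, depending smoothly on $e\in E$. Consider triples
$D=(\Gamma,\V,\F)$ made of

\begin{itemize}
\item an Ehresmann connection $\Gamma:TE\to\operatorname{Vert}$, with
horizontal subbundle $\operatorname{Hor}=\ker\Gamma$ and horizontal lift
$\hor_e:T_{\pi(e)}B\to T_eE$;
\item a vertical bivector field $\V$, that is, a section of
$\Lambda^2\operatorname{Vert}$;
\item a $2$-form $\F\in\Omega^2(B)\otimes C^\infty(E)$.
\end{itemize}

If every $\F_e$ is nondegenerate, the triple is called \textit{geometric data}.
It then defines bivectors $P_e\in\Lambda^2T_{\pi(e)}B$ and a bivector field
$\Pi$ on $E$ by
\begin{equation}\label{eq:Pi}
P^{\#}(u\rfloor\F)=-u,\qquad \Pi=\hor_*P+\V .
\end{equation}
The data can be recovered from $\Pi$, because
\begin{equation}\label{eq:recover}
P=(d\pi)_*\Pi,\qquad \hor\circ P^{\#}=\Pi^{\#}\circ(d\pi)^*,\qquad
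\V=\Pi-\hor_*P .
\end{equation}
Conversely, these formulas produce geometric data for any $\Pi$ such that
$(d\pi)_*\Pi$ is everywhere nondegenerate. They also show that if $g$ is a
diffeomorphism with $\pi\circ g=\pi$, then $g^*\Pi$ has the data
$g^*D=(g^*\Gamma,g^*\V,g^*\F)$. A Poisson tensor of the form \eqref{eq:Pi} is
called a \textbf{coupling tensor}.

From now on $B$ is connected and $\s:B\to E$ is a cross-section. A Poisson
tensor is \textbf{$\s$-compatible} if $\s(B)$ is one of its symplectic leaves.
For a coupling tensor, the image of $\Pi^{\#}$ is
$\operatorname{Hor}\oplus\V^{\#}(T^*E)$. In the $\s$-compatible case this image
coincides along $\s(B)$ with $T\s(B)$, which has the same rank as
$\operatorname{Hor}$. Hence
\begin{equation}\label{eq:leaf}
\V=0\quad\text{and}\quad\hor=d\s\qquad\text{along }\s(B).
\end{equation}

\subsection{Transformations of geometric data}

Let $\phi\in\Omega^1(B)\otimes C^\infty(E)$. For vector fields $u,v$ on $B$ put
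\[
\partial_\Gamma\phi(u,v)=L_{\hor(u)}\phi(v)-L_{\hor(v)}\phi(u)-\phi([u,v]),
\]
and write $\{f_1,f_2\}_\V=\V(df_1,df_2)$. Define a new triple
$D^\phi=(\Gamma^\phi,\V,\F^\phi)$ by
\begin{align}
\hor^\phi(u)&=\hor(u)+\V^{\#}d\big(\phi(u)\big),\label{eq:hor}\\
\F^\phi(u,v)&=\F(u,v)-\partial_\Gamma\phi(u,v)-\{\phi(u),\phi(v)\}_\V .
\label{eq:F}
\end{align}
These expressions are $C^\infty(B)$-linear in $u$ and $v$, since $\V^{\#}dh=0$
for $h\in C^\infty(B)$. The transformations compose additively:
\begin{equation}\label{eq:add}
(D^\phi)^\psi=D^{\phi+\psi}.
\end{equation}
For the connection this is clear. For the $2$-form, \eqref{eq:hor} gives
\[
\partial_{\Gamma^\phi}\psi(u,v)=\partial_\Gamma\psi(u,v)
+\{\phi(u),\psi(v)\}_\V+\{\psi(u),\phi(v)\}_\V ,
\]
and the last two terms are the cross terms of
$\{(\phi+\psi)(u),(\phi+\psi)(v)\}_\V$.

\section{Neighborhood equivalence}

By an \textit{$\s$-diffeomorphism} we mean a diffeomorphism between open
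neighborhoods of $\s(B)$ in $E$ which fixes $\s(B)$ pointwise. Such maps can be
inverted and, after shrinking their domains, composed. They pull
$\s$-compatible Poisson tensors back to $\s$-compatible Poisson tensors.

\subsection{Hamiltonian shifts}

\begin{prop}\label{prop:shift}
Let $\Pi$ be an $\s$-compatible Poisson tensor and $f,h$ smooth functions, all
defined near $\s(B)$, and suppose that $f\circ\s=0$. Let $\Fl_t$ be the flow of
$X=\Pi^{\#}dh$. Then the \textbf{shift}
\begin{equation}\label{eq:S}
S(e)=\Fl_{f(e)}(e)
\end{equation}
is an $\s$-diffeomorphism on a neighborhood $U$ of $\s(B)$. On $U$ we have
$1+L_Xf>0$ and
\begin{equation}\label{eq:A}
A_*(S^*\Pi)=\Pi,\qquad\text{where}\quad A=\id+X\otimes df:\ T_eE\to T_eE .
\end{equation}
\end{prop}

\begin{proof}
The field $X$ is tangent to the leaf $\s(B)$, on which $f$ vanishes. So the
open set $W=\{1+L_Xf>0\}$ contains $\s(B)$. Take for $\Fl_t$ the maximal flow
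of $X|_W$, and let $U$ be the set of $e\in W$ for which \eqref{eq:S} is
defined. It is open and contains $\s(B)$, and $S\circ\s=\s$. By the chain rule
and the invariance of $X$ under its own flow,
\[
d_eS=d_e\Fl_t\circ A,\qquad t=f(e).
\]
Since $\det A=1+L_Xf>0$, the map $S$ is a local diffeomorphism. Since $\Fl_t$
preserves $\Pi$, we get \eqref{eq:A}.

Finally, suppose $S(e)=S(e')$. Then $e'=\Fl_\tau(e)$ with $\tau=f(e)-f(e')$.
The function $t\mapsto t+f(\Fl_t(e))$ is strictly increasing, because the
trajectory stays in $W$, and it takes the value $f(e)$ both at $t=0$ and at
$t=\tau$. Hence $\tau=0$ and $e'=e$.
\end{proof}

\subsection{The equivalence criterion}

Let $\Pi$ and $\widetilde\Pi$ be $\s$-compatible coupling tensors on $E$, with
geometric data $D=(\Gamma,\V,\F)$ and
$\widetilde D=(\widetilde\Gamma,\widetilde\V,\widetilde\F)$. They induce the
same symplectic form on the leaf when
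\begin{equation}\label{eq:same}
\F_{\s(b)}=\widetilde\F_{\s(b)}\qquad\text{for all }b\in B.
\end{equation}
Following \cite{Vo1}, call $D$ and $\widetilde D$ \textbf{equivalent} over
$\s(B)$ if there are an $\s$-diffeomorphism
$g:\mathcal{E}\to\widetilde{\mathcal{E}}$ with $\pi\circ g=\pi$ and a $1$-form
$\phi\in\Omega^1(B)\otimes C^\infty(\mathcal{E})$ such that
\begin{equation}\label{eq:equiv}
g^*\widetilde D=D^\phi\qquad\text{on }\mathcal{E}.
\end{equation}

\begin{rem}
In the notation of \cite{Vo1}, condition \eqref{eq:equiv} reads
\[
g^*\widetilde\V=\V,\qquad
g^*\widetilde\Gamma=\Gamma-(\V^{\#}d\phi)^h,\qquad
g^*\widetilde\F=\F-\partial_\Gamma\phi-\tfrac12\{\phi\wedge\phi\}_\V .
\]
These are relations (3.8)--(3.10) there, with misprints of the arXiv version
corrected. The symbols $\widetilde\Gamma$ and $\F$ are missing from the last
two, as formulas (3.14) and (3.15) of that paper show at $t=1$. Also, the
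definition of $\{\phi\wedge\phi\}_\V$ carries a stray factor $\frac12$: the
final identity of its Appendix requires
$\{\phi\wedge\phi\}_\V(u,v)=2\{\phi(u),\phi(v)\}_\V$.
\end{rem}

\begin{thm}[Vorobjev]\label{thm:main}
Let $\Pi$ and $\widetilde\Pi$ be $\s$-compatible coupling tensors which satisfy
\eqref{eq:same} and whose geometric data are equivalent over $\s(B)$. Then
there is a diffeomorphism $\Phi:\mathcal{O}\to\widetilde{\mathcal{O}}$ between
open neighborhoods of $\s(B)$ in $E$ with
\[
\Phi\circ\s=\s,\qquad \Phi^*\widetilde\Pi=\Pi .
\]
\end{thm}

\begin{proof}
\textbf{Step 1}. \textit{Normalization of $\phi$}. We begin with the same
reduction as \cite{Vo1}. Define $\theta\in\Omega^1(B)$ by
$\theta(u)=\phi(u)\circ\s$. By \eqref{eq:leaf} and \eqref{eq:F} we have
$\F^\phi=\F-d\theta$ along $\s(B)$. By \eqref{eq:equiv} and \eqref{eq:same} we
have $\F^\phi=\F$ there. So $d\theta=0$, and subtracting $\theta$ from $\phi$
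changes neither \eqref{eq:hor} nor \eqref{eq:F}. We may therefore assume that
$\phi$ vanishes along $\s(B)$.

\textbf{Step 2}. \textit{Decomposition of $\phi$}. Choose an immersion
$(h_1,\dots,h_N):B\to\mathbb{R}^N$, and let $w_k$ be the gradient of $h_k$ in
the induced metric $\sum_k dh_k^2$. Then $u=\sum_k dh_k(u)\,w_k$ for every
tangent vector $u$, since the two sides have the same scalar product with every
vector. Consequently
\begin{equation}\label{eq:sum}
\phi=f_1\,dh_1+\dots+f_N\,dh_N,\qquad f_k=\phi(w_k),\qquad f_k\circ\s=0 .
\end{equation}

\textbf{Step 3}. \textit{Composition of shifts}. Each term of \eqref{eq:sum}
is realized by one shift.

\begin{lem}\label{lem:main}
In Proposition~\ref{prop:shift}, let $\Pi$ be a coupling tensor with geometric
data $D$, and let $h\in C^\infty(B)$. Then $S^*\Pi$ is a coupling tensor on $U$
with geometric data $D^{f\,dh}$.
\end{lem}

This is proved in Appendix~A. Put $\Pi_0=\Pi$. For $k=1,\dots,N$, let $S_k$ be
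the shift determined by $\Pi_{k-1}$, $f_k$ and $h_k$, and put
$\Pi_k=S_k^*\Pi_{k-1}$. By the lemma and \eqref{eq:add}, each $\Pi_k$ is an
$\s$-compatible coupling tensor on a neighborhood of $\s(B)$, with geometric
data $D^{f_1dh_1+\dots+f_kdh_k}$. In particular $\Pi_N$ has the data
$D^\phi=g^*\widetilde D$, that is,
\[
(S_1\circ\dots\circ S_N)^*\Pi=g^*\widetilde\Pi\qquad\text{near }\s(B).
\]
The required diffeomorphism is $\Phi=g\circ(S_1\circ\dots\circ S_N)^{-1}$.
\end{proof}

\begin{rem}
The Jacobi identity entered only through the invariance of a Poisson tensor
under its Hamiltonian flows, and it was never used for $\widetilde\Pi$. On the
other hand, $\Phi$ depends on the functions $h_k$ and on their order. Unlike
the map given by the homotopy method, it need not commute with symmetries of
the data; Theorem~\ref{thm:main} makes no assertion of this kind.
\end{rem}

\begin{rem}
The applications in \cite{Vo1}, namely the relative Darboux theorem (its
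Theorem~3.2) and the uniqueness of the linearized structure (its Theorem~5.1),
use the criterion only through its statement. Their deduction is unaffected,
and we do not repeat it.
\end{rem}

\appendix
\section{Appendix: the proof of Lemma \ref{lem:main}}

We need one rule of linear algebra. For a linear map $T$ and a bivector $Q$,
\begin{equation}\label{eq:rank1}
(T+y\otimes\lambda)_*Q=T_*Q+y\wedge T(Q^{\#}\lambda),
\end{equation}
as one sees by expanding the left-hand side for $Q=p\wedge q$.

Fix $e\in U$ and put $b=\pi(e)$. All tensors below are evaluated at $e$ or $b$.
Write $H=\hor_e$ and
\[
x=P^{\#}dh\in T_bB,\qquad Z=\V^{\#}df\in T_eE,\qquad
\lambda=df\circ H\in T_b^*B .
\]
By \eqref{eq:Pi}, \eqref{eq:recover} and skew-symmetry,
\begin{equation}\label{eq:facts}
X=Hx,\qquad x\rfloor\F=-dh,\qquad dh(x)=0,\qquad df(Z)=0 .
\end{equation}
For $\phi=f\,dh$ the bracket in \eqref{eq:F} is a multiple of $\{f,f\}_\V=0$.
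So the horizontal lift and the $2$-form of $D^{f\,dh}$ are
\[
H'=H+Z\otimes dh,\qquad \F'=\F-\lambda\wedge dh .
\]

Consider the endomorphism $a=\id+x\otimes\lambda$ of $T_bB$. It is invertible,
since $\det a=1+L_Xf>0$. By \eqref{eq:facts} we have $df\circ H'=\lambda$ and
$H'x=X$, and therefore
\[
a^*\F=\F+\lambda\wedge(x\rfloor\F)=\F',\qquad
AH'=H'+X\otimes\lambda=H'a .
\]
The first identity shows that $\F'$ is nondegenerate and that its bivector
$P'$, defined as in \eqref{eq:Pi}, satisfies $a_*P'=P$. Let $\Pi'=H'_*P'+\V$ be
the bivector with data $D^{f\,dh}$. The second identity and two applications of
\eqref{eq:rank1} give
\[
A_*\Pi'=H'_*P+A_*\V=(H_*P+Z\wedge X)+(\V+X\wedge Z)=\Pi .
\]
Since $A$ is invertible, comparison with \eqref{eq:A} yields $\Pi'=S^*\Pi$.
\qed

\end{document}
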